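\documentclass[oneside,10pt]{amsart}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper,width=160mm,top=27mm,bottom=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pt}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ld}{\lambda}
\newcommand{\vare}{\varepsilon}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Large data modified scattering on $\R\times\T$]
{An adiabatic pseudoconformal law for the cubic Schr\"odinger equation on $\R\times\T$: large data modified scattering}
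\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The large data scattering theory for the nonlinear Schr\"odinger equation (NLS) on $\R^d\times\T^m$ has been developed for powers that are at least mass-critical with respect to $\R^d$. We go below this range and study the defocusing cubic NLS on $\R\times\T$, whose asymptotics were known for data that are small in weighted norms. For all data of finite energy and variance we prove a dichotomy: either a definite amount of mass travels with one single asymptotic velocity, or the solution decays in $L_x^4L_y^2$ at the linear rate and exhibits modified scattering. The second alternative holds on an open set. This set contains all data below an absolute mass threshold, whatever their energy and variance, and all $y$-independent data. The main difficulty is that the transverse energy destroys the pseudoconformal conservation law. We recover the law in an approximate form, although transverse energy can be converted resonantly into longitudinal energy.
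\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the long time behavior of large solutions of the defocusing cubic nonlinear Schr\"odinger equation (NLS)
\begin{align}\label{nls}
(i\pt_t+\Delta_{x,y})u=|u|^2u,\qquad u(0)=u_0\in\Sigma:=\{f\in H^1(\R\times\T):xf\in L^2\}
\end{align}
on the waveguide manifold $\R_x\times\T_y$, where $\T=\R/2\pi\Z$. The problem is energy-subcritical and globally well-posed in $\Sigma$; see \cite{TT} for the underlying Strichartz estimate.

For the nonlinearity $|u|^\alpha u$ on $\R^d\times\T^m$, large data scattering has been studied intensively in the range $4/d\le\alpha\le4/(d+m-2)$. We refer to \cite{HP,TV,CGYZ} for the defocusing case. For the focusing case at the lower endpoint, Luo \cite{Luo} obtained thresholds in terms of the virial functional of the Euclidean variables alone; see also \cite{Luo2}. For $\alpha<4/d$ one works with weighted data, and on $\R^d$ the large data theory then rests on the pseudoconformal conservation law \cite{GV,TY}.

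Equation \eqref{nls} has $\alpha=2/d$ and is long range. On the line, small solutions scatter after a logarithmic phase correction \cite{HN}, and so do large ones by complete integrability \cite{DZ}; see also \cite{GO}. On $\R\times\T^m$, modified scattering was discovered by Hani, Pausader, Tzvetkov and Visciglia \cite{HPTV}, and another proof was given by Liu \cite{Liu}. Both works require smallness in weighted Sobolev spaces, a restriction that is pointed out in \cite[Sec.~1.2.1]{HPTV}. We know of no result on the asymptotic profile of \eqref{nls} without it.

To see the obstacle, write
\begin{align}\label{W}
u(t,x,y)=t^{-\frac12}e^{\frac{ix^2}{4t}}W\Big(t,\frac xt,y\Big),\qquad\text{so that}\qquad (i\pt_t+t^{-2}\pt_v^2+\pt_y^2)W=t^{-1}|W|^2W.
\end{align}
The pseudoconformal identity becomes
\begin{align}\label{pc}
\frac{d}{dt}\Big(t^{-1}\|\pt_vW\|_2^2+\frac12\|W\|_4^4\Big)=-t^{-2}\|\pt_vW\|_2^2-t\frac{d}{dt}\|\pt_yW\|_2^2.
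\end{align}
The last term has no sign, and it cannot be removed by a normal form. For instance, two waves with frequencies $(0,\pm1)$ resonate with two waves with frequencies $(\pm1,0)$. Thus a slowly expanding cloud can release transverse energy by emitting fast waves.

Our main result says that this mechanism can affect the asymptotics only if a definite amount of mass moves with one and the same velocity. To formulate it, let $\mu_t:=\|W(t,v,\cdot)\|_{L^2_y}^2\,dv$ be the distribution of the mass with respect to the velocity $v=x/t$.

\begin{proposition}[Asymptotic velocity distribution]\label{prop mu}
For any $u_0\in\Sigma$ the measures $\mu_t$ converge narrowly, as $t\to\infty$, to a measure $\mu$ of total mass $M(u)=\|u_0\|_2^2$.
\end{proposition}

\begin{theorem}[Large data dichotomy]\label{thm main}
For every $M>0$ there exists $\vare=\vare(M)>0$ such that for any solution of \eqref{nls} with $M(u)<M$ the following statements are equivalent:
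\begin{itemize}
\item[(i)] $\mu(\{v\})<\vare$ for every $v\in\R$.
\item[(ii)] The solution obeys the pseudoconformal estimates
\begin{align}\label{decay}
\sup_{t\ge1}\Big(t^{-1}\|(x+2it\pt_x)u(t)\|_2^2+t\|u(t)\|_{L_x^4L_y^2}^4\Big)+\int_1^\infty\|(x+2it\pt_x)u(t)\|_2^2\,\frac{dt}{t^2}<\infty.
\end{align}
\item[(iii)] There exists $A=\sum_{m\in\Z}A_m(v)e^{imy}\in L_v^2H_y^1\cap L_v^4L_y^2$ such that
\begin{align}\label{modscat}
\lim_{t\to\infty}\Big\|u(t)-t^{-\frac12}e^{\frac{ix^2}{4t}}\sum_{m\in\Z}A_m\Big(\frac xt\Big)e^{imy-im^2t-i\Theta_m(t,\frac xt)}\Big\|_2=0,
\end{align}
where
\[\Theta_m(t):=\int_1^te^{s^{-1}\pt_v^2}V_m\,\frac{ds}{s},\qquad V_m:=2\sum_{l\in\Z}|A_l|^2-|A_m|^2.\]
\end{itemize}
In this case $\mu=\sum_m|A_m|^2dv$. In particular, $\mu$ has no atoms at all.
\end{theorem}

\begin{theorem}[Unconditional modified scattering]\label{thm open}
Let $\mathcal G$ be the set of $u_0\in\Sigma$ for which {\rm(i)--(iii)} hold. Then $\mathcal G$ is open in $\Sigma$. Moreover:
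\begin{itemize}
\item[(a)] There is an absolute constant $M_0>0$ such that $\mathcal G$ contains every $u_0\in\Sigma$ with $M(u_0)<M_0$.
\item[(b)] $\mathcal G$ contains every $y$-independent $u_0\in\Sigma$, and hence a neighborhood of it.
\item[(c)] For every $\phi\in\Sigma$ we have $e^{iT\Delta_{x,y}}\phi\in\mathcal G$ for all sufficiently large $T$.
\end{itemize}
\end{theorem}

\begin{remark}
Already (a) lies outside the perturbative regime of \cite{HN,HPTV}. It applies to $\sigma\phi(\sigma x,y)$ for any $\phi\in\Sigma$ and $\sigma<M_0/M(\phi)$. This is the scaling of the one-dimensional equation, and it does not reduce the size of the long range effects.
\end{remark}

\begin{remark}
The system $i\pt_\tau A_m=V_mA_m$ is the resonant system of \cite{HPTV}, and $\Theta_m(t)/\log t\to V_m$ in $L^2$. If $\log\la\pt_v\ra V_m\in L^2$, then $\Theta_m(t)-V_m\log t$ converges in $L^2$, and $\Theta_m$ may be replaced by $V_m\log t$ after changing the phase of $A_m$. Time-dependent regularizations of the phase are familiar from linear long range scattering \cite{Hor}.
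\end{remark}

\begin{remark}
We do not know whether $\mathcal G=\Sigma$, that is, whether large atoms ever occur. We also prove neither an $L^\infty$ decay at the linear rate nor any regularity of $A$ in $v$.
\end{remark}

The core of the paper is a substitute for \eqref{pc}. It involves the kinetic energy $\mK(t)=t^{-2}\|\pt_vW\|_2^2$ and a functional $G(t)\sim\mK(t)+\|u(t)\|_{L_x^4L_y^2}^4$, defined in Section \ref{sec notation}.

\begin{proposition}[The adiabatic pseudoconformal law]\label{prop key}
Let $\gamma=10^{-3}$. For every $M>0$ there exist $\vare,\eta_0>0$, and for every $E>0$ and $\eta\in(0,\eta_0]$ there exist $K_0,C_*>0$, with the following property. Let $u$ solve \eqref{nls} with $M(u)<M$ and $E(u)<E$. Let $T\ge\eta^{-1}$ and $I=[t_0,t_1]\subset[T,2T]$, and assume that
\begin{align}\label{hyp}
K:=\max_IG<K_0,\qquad\sup_{t\in I,\,v\in\R}\mu_t([v-\eta,v+\eta])<2\vare.
\end{align}
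Then
\begin{align}\label{key}
\Big|t_1G(t_1)-t_0G(t_0)+\int_I\mK\,dt\Big|\le T\Big(\gamma\min_I\mK+\gamma\min\{K,TK^{\frac{13}6}\}+C_*K^{\frac{13}{12}}\Big).
\end{align}
\end{proposition}

It is essential that no relation between $K$ and $T$ is assumed, since a priori we only know $\int_1^\infty G\,dt/t<\infty$. The errors must therefore be controlled by spacetime norms.

Let us sketch how this is done. The interaction Morawetz estimate of \cite{PV,CGT} gives spacetime bounds of size $K^{1/2}$, which is far too large. We improve them for the waves that move relative to the bulk of the solution. Here we use the method of Ifrim and Tataru \cite{IT} for small scalar solutions on the line, namely frequency envelopes and interaction estimates for translated, frequency localized densities with quartic corrections. Two further observations then yield \eqref{key}. First, the expansion of the solution drives a fast wave through each resonance in a short time, during which it meets little mass. Second, the sextic terms produced by the bulk alone cancel to leading order. Finally, \eqref{decay} gives no rate of convergence, and we deduce \eqref{modscat} from square integrability in time by a transport argument.

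The paper is organized as follows. Section \ref{sec notation} fixes the notation, and Proposition \ref{prop mu} is proved in Section \ref{sec mu}. Sections \ref{sec prelim} and \ref{sec key} contain the proof of Proposition \ref{prop key}. Theorems \ref{thm main} and \ref{thm open} are deduced in Section \ref{sec final}.

\subsection{Notation and definitions}\label{sec notation}
Integrals over $\T$ are taken with respect to $dy/2\pi$. We write $|f|_y$ and $\la f,g\ra_y$ for the norm and scalar product of $L_y^2$, and $\|\cdot\|_p$ for the norm of $L^p(\R\times\T)$. We set $D=-i\pt_x$ and $f^h(x,y)=f(x+h,y)$. A \emph{superposition} is an integral over translation parameters against a finite measure. The conserved mass and energy are
\[M(u)=\|u\|_2^2,\qquad E(u)=\tfrac12\|\nabla_{x,y}u\|_2^2+\tfrac14\|u\|_4^4.\]

The letter $C$ always denotes an absolute constant. In Sections \ref{sec prelim} and \ref{sec key}, the constants in $\lesssim$ and $O(\cdot)$ may depend on $M$, $E$, the parameters $L,\eta$ and fixed cut-off functions. They never depend on $T$, $I$, $K$, frequency indices or translations. In Sections \ref{sec mu} and \ref{sec ms} they may depend on the solution.

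For $n\in\Z$ and functions on $\T$ define
\[\Lambda_n(f_1,f_2,f_3,f_4):=\sum_{\substack{m_1-m_2+m_3-m_4=0\\m_1^2-m_2^2+m_3^2-m_4^2=n}}\hat f_1(m_1)\overline{\hat f_2(m_2)}\hat f_3(m_3)\overline{\hat f_4(m_4)}.\]
Then $\sum_n\Lambda_n=\int_\T f_1\bar f_2f_3\bar f_4$. In the sum we have $n=2(m_3-m_2)(m_3-m_4)$, so
\[\Lambda_0(f):=\Lambda_0(f,f,f,f)=2|f|_y^4-\sum_m|\hat f(m)|^4\in\big[|f|_y^4,2|f|_y^4\big].\]
With $W$ as in \eqref{W} we set
\[\mK(t):=t^{-2}\|\pt_vW\|_2^2=\frac{1}{4t^2}\|(x+2it\pt_x)u\|_2^2,\qquad G(t):=\mK(t)+\frac1{2t}\int_\R\Lambda_0(W)\,dv.\]
Differential identities are derived for Schwartz solutions. In integrated form they extend to all solutions, since the flow is continuous on $\Sigma$.

\section{The asymptotic velocity distribution: Proof of Proposition \ref{prop mu}}\label{sec mu}

\begin{proof}[Proof of Proposition \ref{prop mu}]
By \eqref{W},
\[\frac d{dt}\Big(\mK+\|\pt_yW\|_2^2+\frac1{2t}\|W\|_4^4\Big)=-\frac2t\mK-\frac1{2t^2}\|W\|_4^4.\]
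Hence
\begin{align}\label{weak}
\int_1^\infty G\,\frac{dt}t\le\int_1^\infty\big(\mK+t^{-1}\|W\|_4^4\big)\frac{dt}t<\infty.
\end{align}
The densities $\rho=|W|_y^2$ and $p=\im\la\pt_vW,W\ra_y$ satisfy
\begin{align}\label{local}
\pt_t\rho+2t^{-2}\pt_vp=0,\qquad\pt_tp+\pt_v\Big(t^{-2}\big(2|\pt_vW|_y^2-\tfrac12\pt_v^2\rho\big)+\tfrac1{2t}\|W\|_{L_y^4}^4\Big)=0.
\end{align}
For $g\in C_c^\infty(\R)$ and $h(t)=\int g\,d\mu_t$ this gives
\[|(th)''|=t^{-1}|(t^2h')'|\lesssim t^{-1}\big(\mK+t^{-1}\|W\|_4^4\big)+t^{-3}.\]
By \eqref{weak}, $(th)'$ has a limit, and so does $h$. The family $(\mu_t)_{t\ge1}$ is tight because $\|xu(t)\|_2\lesssim t$.
\end{proof}

\section{Some preliminaries}\label{sec prelim}
In this section and the next we work under the assumptions of Proposition \ref{prop key}. By approximation we may assume that $u\neq0$ is a Schwartz solution. We will choose first a large number $L=L(M)$, then $\vare$ and $\eta_0$ small in terms of $L$, and $K_0$ last.

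Set $w(t,x,y)=T^{-1/2}W(t,x/T,y)$ and $\ld(t)=T/t\in[\frac12,1]$. Then
\begin{gather}
(i\pt_t+\ld^2\pt_x^2+\pt_y^2)w=F:=\ld|w|^2w,\label{w}\\
\|\pt_xw\|_2^2+\int|w|_y^4\,dx\le4K,\qquad\sup_x|w|_y^3\le3\int|w|_y^2|\pt_xw|_y\,dx\le CK\quad\text{on $I$}.\label{fixed}
\end{gather}
Let $\theta'=\ld^2$. Equation \eqref{w} is invariant under the Galilean maps $w\mapsto e^{-i\zeta x-i\zeta^2\theta}w(t,x+2\zeta\theta,y)$. Spacetime norms are taken over $t\in I$.

Fix $\chi\in C_c^\infty([-\frac34,\frac34];[0,1])$ with $\sum_j\chi(\cdot-j)=1$. Put $\chi_j(\xi)=\chi(\xi/\eta-j)$ and $w_j=\chi_j(D)w$. We call $w_0$ the \emph{bulk}. A \emph{piece} is a function $\phi(D)w^h$ with a fixed $\phi\in C_c^\infty(\R)$. It is \emph{fast} if $0\notin\operatorname{supp}\phi$.

\subsection{Interaction estimates}
If $\pt_t\rho_i+\pt_xq_i=R_i$ for $i=1,2$, then
\begin{align}\label{dc0}
\frac d{dt}\iint g(x-x')\rho_1\rho_2'=\iint g'(x-x')(q_1\rho_2'-\rho_1q_2')+\iint g(x-x')(R_1\rho_2'+\rho_1R_2'),
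\end{align}
where $\rho_2',q_2',R_2'$ are evaluated at $x'$. Taking $g=1_{(0,\infty)}$ gives
\begin{align}\label{dc}
\Big|\int_I\!\int(q_1\rho_2-\rho_1q_2)\,dxdt\Big|\le2\|\rho_1\|_*\|\rho_2\|_*,\qquad\|\rho_i\|_*:=\|\rho_i\|_{L_t^\infty L_x^1}+\|R_i\|_{L_{t,x}^1}.
\end{align}
We write $(v\otimes v')(x,y,y')=v(x,y)v'(x,y')$.

\begin{lemma}[Basic Morawetz estimate]\label{lem mor}
We have
\[\mD:=K+\int_I\!\int|w|_y^6\,dxdt+\sup_h\|\pt_x(w\otimes\bar w^h)\|_{L^2}^2\lesssim\min\{K^{\frac12},K+TK^{\frac53}\}.\]
\end{lemma}

\begin{proof}
The second bound follows from \eqref{fixed}. As in \eqref{local}, the density $\rho=|w|_y^2$ has flux $2\ld^2p$, and $p=\im\la\pt_xw,w\ra_y$ has flux $\ld^2S+\frac\ld2\|w\|_{L_y^4}^4$, where $S=2|\pt_xw|_y^2-\frac12\pt_x^2\rho$. Direct computation gives
\begin{align}\label{square}
\int(\rho S^h+\rho^hS-4pp^h)\,dx=2\|\pt_x(w\otimes\bar w^h)\|_{L^2_{x,y,y'}}^2.
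\end{align}
Apply \eqref{dc} to $(\rho,p^h)$ and to $(\rho^h,p)$ and add. The claim follows from $\|p\|_{L^1_x}\lesssim K^{1/2}$ and $|w|_y\le\|w\|_{L_y^4}$.
\end{proof}

By superposition, any two pieces satisfy $\|\pt_x(v\otimes\bar v')\|_{L^2}\lesssim\mD^{1/2}$. If their frequency supports are disjoint, division by $\xi-\xi'$ gives
\begin{align}\label{disj}
\||v|_y|v'|_y\|_{L^2_{t,x}}\lesssim\mD^{\frac12}.
\end{align}
At each $(t,x)$, the tensors $\pt_x(v\otimes\bar v')$ and $\pt_xv\otimes v'-v\otimes\pt_xv'$ have the same $L^2_{y,y'}$-norm and rank at most two. Each is therefore a sum of two elementary tensors of no larger norm. This justifies the following \emph{null form rule}. Suppose that a multilinear expression is bounded on $L_y^2$ in its arguments number $a$ and $b$, and that its symbol in the $x$-frequencies contains the factor $\xi_a-\xi_b$. Then these two arguments together may be estimated in $L^2_{t,x}$ by $O(\mD^{1/2})$.

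\subsection{Local Strichartz estimates}
The estimates above only see $L^2_y$-norms. To gain integrability in $y$ we use the following standard consequences of Bourgain's embedding $X^{0,3/8}\subset L^4$ on $\T$ \cite{Bou}. For times in $[-2,2]$ and intervals $J'\subset[-2,2]$,
\begin{align}\label{zyg}
\|e^{it\pt_y^2}g\|_{L^4(J'\times\T)}\le C|J'|^{\frac18}|g|_y,\qquad\Big\|\int_0^te^{i(t-t')\pt_y^2}f\,dt'\Big\|_{L^4_{t,y}\cap L_t^\infty L_y^2}\le C\|f\|_{L_{t,y}^{4/3}}.
\end{align}

Let $t_*\in I$ minimize $\mK$. The letter $J$ denotes the intervals $I\cap[t_*+l,t_*+l+1]$, $l\in\Z$, and $L^p(J)$ stands for $L^p(J\times\R\times\T)$. A \emph{$\zeta$-cell} over $J$ is a set
\[Q=\{(t,x):t\in J,\ 0\le x-x_Q(t)\le1\},\qquad x_Q(t)=l'+2\zeta\theta(t),\quad l'\in\Z.\]
We set
\[[v]_Q:=\sup_Q|v|_y+\Big(\int_J\sup_{x:(t,x)\in Q}\|v\|_{L_y^4}^4\,dt\Big)^{\frac14},\qquad\|f\|_\mN^2:=\sum_Q\|f\|_{L^{4/3}(Q\times\T)}^2\le\sum_J\|f\|^2_{L^{4/3}(J)}.\]
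Translations and bounded changes of $\zeta$ alter $\|f\|_\mN$ and the norms $\|[v]\|_{\ell^p}$ only by bounded factors. We use $\zeta=\eta j$ for $w_j$ and $\zeta=0$ for pieces.

\begin{lemma}\label{lem cell}
Let $(i\pt_t+\ld^2\pt_x^2+\pt_y^2)v=f$, where $v$ has $x$-frequencies in $[\zeta-R,\zeta+R]$. For every $\zeta$-cell $Q$ over $J$ and every $s\in I$ with $\operatorname{dist}(s,J)\le1$ we have
\[[v]_Q\le C_R\,m_Q(s)+d_Q,\qquad m_Q(s):=\int\la x-x_Q(s)\ra^{-4}|v(s,x)|_y\,dx.\]
Here the sum of $d_Q^2$ over the cells over $J$ is at most $C_R\sum\|f\|^2_{L^{4/3}(Q'\times\T)}$, where $Q'$ runs through the cells over $J$ and its two neighbors. In particular,
\begin{align}\label{cell6}
\|[v]\|_{\ell^6}^6\le C_R\Big(\int_I\!\int|v|_y^6\,dxdt+\sup_I\int|v|_y^6\,dx+\|d\|_{\ell^6}^6\Big).
\end{align}
\end{lemma}

\begin{proof}
By Galilean invariance let $\zeta=0$. Split $v$ into the free solution with datum $v(s)$ and a Duhamel term. On the frequencies in question, $e^{\pm i(\theta(t)-\theta(s))\pt_x^2}$ are convolutions with kernels bounded by $C_R\la x\ra^{-4}$. The first claim thus follows from \eqref{zyg} and Minkowski's inequality. For \eqref{cell6} we average over $s$ if $|I|\ge1$, and use a single $s$ otherwise.
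\end{proof}

Define
\[a_j:=\|w_j\|_{L_t^\infty L^2_{x,y}},\qquad n_j:=\|\chi_j(D)F\|_\mN,\qquad s_j:=\|[w_j]\|_{\ell^6}.\]
For pairs with separation $N=\eta|j-k|\ge\frac14$, and only for these, define
\[b_{jk}^2:=N\sup_h\||w_j|_y|w_k^h|_y\|_{L^2_{t,x}}^2,\qquad\beta_{jk}:=\sup_h\|w_jw_k^h\|_{L^2_{t,x,y}}.\]

\begin{lemma}\label{lem trace}
We have
\[\beta_{jk}^2\le CN^{-\frac12}\Big(b_{jk}^2+\min\big\{a_j^2,N\sup_{t,x}|w_j|_y^2\big\}a_k^2\Big)+Cn_j^2(a_k^2+n_k^2)+Ca_j^2n_k^2.\]
If $\beta_{jk}$ is restricted to a subinterval of $I$, then $b_{jk}$ may be restricted to its $2$-neighborhood in $I$.
\end{lemma}

\begin{proof}
On each $J$ split both factors as in the previous proof. The products containing a Duhamel term are estimated in $L^4\times L^4$ and give the last two terms. An $\eta j$-cell $Q$ and an $\eta k$-cell $Q'$ meet during a time at most $C/N$, and only if $|x_Q(s)-x_{Q'}(s)|\le CN$. By the first estimate in \eqref{zyg}, the squared $L^2(J)$-norm of the product of the free solutions is at most
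\[CN^{-\frac12}\sum_{Q\cap Q'\neq\varnothing}m_Q(s)^2m_{Q'}(s)^2\le CN^{-\frac12}\iint\Big\la\frac{x-x'}N\Big\ra^{-3}|w_j(s,x)|_y^2|w_k^h(s,x')|_y^2\,dxdx'.\]
If $|I|\ge1$, averaging over $s$ and summing over $J$ gives the term $b_{jk}^2$. If $|I|<1$, a single $s$ gives the term with the minimum.
\end{proof}

\subsection{Corrected densities}
We first record that
\begin{equation}\label{Lam}
\begin{gathered}
\sum_{n\ne0}|n|^{-1}|\Lambda_n(f_1,f_2,f_3,f_4)|\le C\|f_1\|_{L^1_y}|f_2|_y|f_3|_y|f_4|_y,\qquad|\Lambda_0|\le C\prod_i|f_i|_y,\\
|\Lambda_0|\le C\|f_1\|_{L_y^{4/3}}|f_3|_y\big(\|f_2\|_{L_y^4}|f_4|_y+|f_2|_y\|f_4\|_{L_y^4}\big),
\end{gathered}
\end{equation}
and likewise with any other argument in the role of $f_1$. Indeed, with $\kappa(m)=|m|^{-1}1_{m\neq0}\in\ell^{4/3}$, the first sum is at most $\|\hat f_1\|_{\ell^\infty}\sum|\hat f_3|(\kappa*|\hat f_2|)(\kappa*|\hat f_4|)$, and Young's inequality applies. The other bounds follow from
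\[\Lambda_0=\la f_1,f_2\ra_y\la f_3,f_4\ra_y+\la f_1,f_4\ra_y\la f_3,f_2\ra_y-\sum\hat f_1\overline{\hat f_2}\hat f_3\overline{\hat f_4}.\]

Write $w=\int e^{ix\xi}\tilde w(\xi)\,d\xi$ and $\Delta_1=\xi_1-\xi_2+\xi_3-\xi_4$. For a symbol $\sigma$ on $\R^4$ let
\[\mL_n[\sigma](t,x):=\int\sigma(\xi)e^{i\Delta_1x}\Lambda_n\big(\tilde w(\xi_1),\dots,\tilde w(\xi_4)\big)\,d\xi.\]
A \emph{symbol at $j$} is a real symmetric function $\psi\in C_c^\infty((\zeta-\eta,\zeta+\eta)^2)$, where $\zeta=\eta j$. When $j$ varies, the symbols are understood to form a bounded family in this space after translation by $\zeta$. We denote by $\|\psi\|$ the $L^1$-norm of the inverse Fourier transform, and put $\psi_\circ(\xi)=\psi(\xi,\xi)$. Define
\[\rho_\psi:=\iint\psi(\xi,\xi')e^{i(\xi-\xi')x}\la\tilde w(\xi),\tilde w(\xi')\ra_y\,d\xi d\xi',\]
and let $q_\psi$ be the same expression with the symbol $\ld^2(\xi+\xi')\psi$. By \eqref{w},
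\[\pt_t\rho_\psi+\pt_xq_\psi=\sum_n\mL_n[\Psi]=\sum_{\bj\in\Z^4}S_\bj,\qquad S_\bj:=\sum_n\mL_n[\Psi\chi_\bj],\qquad\chi_\bj:=\prod_i\chi_{j_i}(\xi_i).\]
Here $\Psi$ is the symmetrization, under $\xi_1\leftrightarrow\xi_3$ and $\xi_2\leftrightarrow\xi_4$, of
\[-i\ld\big[\psi(\xi_1-\xi_2+\xi_3,\xi_4)-\psi(\xi_1,\xi_2-\xi_3+\xi_4)\big].\]
Thus $S_\bj$ is a superposition, of total weight at most $C\|\psi\|$, of the functions $\ld\int_\T w_{j_1}^{h_1}\bar w_{j_2}^{h_2}w_{j_3}^{h_3}\bar w_{j_4}^{h_4}$. It vanishes unless
\begin{align}\label{supp}
|j_1-j_2+j_3-j_4|\le C\quad\text{and}\quad\min_i|j_i-j|\le C.
\end{align}

Let $N(\bj)=\eta\max\{|j_1-j_2|,|j_1-j_4|\}$. By \eqref{supp}, the four indices form two pairs whose separations differ from $N(\bj)$ by at most $C\eta$. Let
\[\Delta_2:=\sum_{i=1}^4(-1)^{i-1}(\xi_i-\zeta)^2,\qquad\Omega_\bj:=2\eta^2(j_1-j_2)(j_1-j_4).\]
On $\{\Delta_1=0\}$ we have $\Delta_2=2(\xi_1-\xi_2)(\xi_1-\xi_4)$. Hence, if $N(\bj)\le L$, then $|\Delta_2-\Omega_\bj|\le C_0L\eta$ on the support of $\Psi\chi_\bj$, with $C_0$ absolute. Fix a smooth $\vartheta$ with values in $[0,1]$ that equals $0$ on $[0,2]$ and $1$ on $[3,\infty)$. Set
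\[\vartheta_\bj(t):=\vartheta\Big(\frac{\operatorname{dist}(\ld^2\Omega_\bj,\Z\setminus\{0\})}{C_0L\eta}\Big)\ \text{ if }N(\bj)\le L,\qquad\vartheta_\bj:=0\ \text{ if }N(\bj)>L.\]
If $\vartheta_\bj\not\equiv1$, then $N(\bj)\ge\frac12$. If in addition $N(\bj)\le L$, then $\frac12\le|\Omega_\bj|\le2L^2$. Since $|(\ld^2)'|\ge1/(4T)$, in the latter case
\begin{align}\label{windows}
\{t:\vartheta_\bj(t)\neq1\}\ \text{ is covered by $CL^2$ intervals of length $CL\eta T$.}
\end{align}

\begin{lemma}\label{lem corr}
For every symbol $\psi$ at $j$ there are symbols $\sigma_n(t,\xi)$, $n\in\Z$, and $\tau(t,\xi)$ such that
\[\rho^\sharp_\psi:=\rho_\psi+\sum_n\mL_n[\sigma_n],\qquad q^\sharp_\psi:=q_\psi+2\ld^2\zeta\sum_n\mL_n[\sigma_n]+\mL_0[\tau]\]
satisfy $\pt_t\rho^\sharp_\psi+\pt_xq^\sharp_\psi=R_\psi^1+R_\psi^2+R_\psi^3$. Here
\[R_\psi^1=\sum_\bj(1-\vartheta_\bj)S_\bj,\qquad R_\psi^2=\sum_n\mL_n[\pt_t\sigma_n],\]
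and $R_\psi^3$ is the sum of the four expressions obtained from $\sum_n\mL_n[\sigma_n]$ by replacing one argument $w$ by $-iF$. Moreover:
\begin{itemize}
\item[(a)] The symbols $\la n\ra\sigma_n$, $\la n\ra T\pt_t\sigma_n$ and $\tau$ are supported in $\{\max_i|\xi_i-\zeta|\le3L\}$, and all their $\xi$-derivatives are $O(1)$. If $j\neq0$, then on their supports at least two of the $\xi_i$ are bounded away from zero.
\item[(b)] At a diagonal point $(\xi,\xi,\xi,\xi)$ we have $\sigma_n=0$ for $n\ne0$, and $\tau-2\ld^2(\xi-\zeta)\sigma_0=\frac\ld2\psi_\circ'(\xi)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Psi^*=\Psi\sum_\bj\vartheta_\bj\chi_\bj$. Along the linear flow, $\pt_t+2\ld^2\zeta\pt_x$ multiplies the symbol of $\mL_n$ by $-i(\ld^2\Delta_2+n)$. It therefore suffices to solve
\begin{align}\label{division}
\Psi^*=i(\ld^2\Delta_2+n)\sigma_n\quad(n\ne0),\qquad\Psi^*=i\ld^2\Delta_2\sigma_0-i\Delta_1\tau.
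\end{align}
For $n\ne0$ we divide, as $|\ld^2\Delta_2+n|\ge C_0L\eta$ on the support of $\Psi^*$. On $\{\Delta_1=0\}$,
\begin{align}\label{onshell}
\Psi=\tfrac{i\ld}2\big(\psi_\circ(\xi_1)-\psi_\circ(\xi_2)+\psi_\circ(\xi_3)-\psi_\circ(\xi_4)\big),
\end{align}
which vanishes if $\xi_1=\xi_2$ or $\xi_1=\xi_4$. Taylor's formula in the coordinates $(\xi_1,\xi_1-\xi_2,\xi_1-\xi_4,\Delta_1)$ thus yields smooth $\sigma_0$ and $\tau$. We multiply them by a cut-off that equals one on the support of $\Psi^*$. On the support of $\Psi$, one of the $\xi_i$ and a signed sum of the other three lie in the projection of $\operatorname{supp}\psi$. This proves (a).

Near the diagonal we have $\Psi^*=\Psi$. On it, $\Psi=0$, $d\Psi=-\frac{i\ld}2\psi_\circ'\,d\Delta_1$ and $d\Delta_2=2(\xi-\zeta)\,d\Delta_1$. Now (b) follows from \eqref{division}.
\end{proof}

By (a) and \eqref{Lam}, the functions $\rho_\psi^\sharp-\rho_\psi$, $\mL_0[\tau]$ and $TR_\psi^2$ are bounded pointwise by superpositions of products $\prod_{i=1}^4|v_i|_y$, and $\|R^3_\psi\|_{L^1_{t,x}}$ is bounded by a superposition of sums
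\begin{align}\label{R3}
\sum_Q\|\phi_1(D)F^{h_1}\|_{L^{4/3}(Q\times\T)}[v_2]_Q[v_3]_Q[v_4]_Q.
\end{align}
Here $v_i=\phi_i(D)w^{h_i}$, and the $\phi_i$ involve only blocks $j'$ with $\eta|j'-j|\le4L$. If $j\ne0$, at least two of the $\phi_i$ vanish near zero.

\section{The adiabatic pseudoconformal law: Proof of Proposition \ref{prop key}}\label{sec key}

\subsection{The bootstrap hypothesis}
For $\psi=\chi_j\otimes\chi_j$ we have $\rho_\psi=|w_j|_y^2$. In this case we write $\rho_j^\sharp,q_j^\sharp$, and let $f_j=\|R_\psi^1+R_\psi^2+R_\psi^3\|_{L^1_{t,x}}$. For $j\neq0$ define
\[c_j^2:=a_j^2+n_j^2+s_j^6+f_j+L^{-1}\sup_kb_{jk}^2,\qquad Z:=\sum_{j\ne0}(\eta j)^2c_j^2.\]
We will show that
\begin{align}\label{boot}
Z\le200K,\qquad n_0^2+f_0\le K^{\frac14}
\end{align}
implies
\begin{align}\label{improved}
Z\le100\mK(t_*)+O(K^{\frac{13}{12}}),\qquad n_0^2+f_0\lesssim K^{\frac12}.
\end{align}
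The proof works on every subinterval of $I$ containing $t_*$, with the same $K$ and $\mD$. Since $u$ is a Schwartz solution, the left-hand sides depend continuously on the subinterval. Moreover, \eqref{boot} holds on $\{t_*\}$, because
\begin{align}\label{init}
\sum_{j}(\eta j)^2\|w_j(t_*)\|_2^2\le16\|\pt_xw(t_*)\|_2^2\le64\mK(t_*).
\end{align}
For small $K_0$, both \eqref{boot} and \eqref{improved} will therefore hold on $I$.

Assume \eqref{boot}. The space $\ell^2_1$ of sequences with $\la j\ra g_j\in\ell^2$ is a convolution algebra. Let $g_0=1$ and $g_j=K^{-1/2}(c_j+c_{-j})+1_{|j|=1}$ for $j\ne0$, so that $\|g\|_{\ell_1^2}\lesssim1$. For a small fixed $\delta_0$, the sequence $e=K^{1/2}\sum_{r\ge1}\delta_0^{r-1}r^{-2}g^{*r}$ is even and satisfies
\begin{align}\label{env}
c_j\le e_j,\qquad e_0,e_1\ge K^{\frac12},\qquad\|e\|_{\ell_1^2}\lesssim K^{\frac12},\qquad e*e\lesssim K^{\frac12}e.
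\end{align}
In particular $e_{j\pm1}\lesssim e_j$. We call $j$ \emph{remote} if $\eta|j|>50L$. For all other $j$ we have $e_j\sim K^{1/2}$.

By \eqref{fixed}, Bernstein's inequality, \eqref{boot} and Lemma \ref{lem trace},
\begin{align}\label{weakbil}
\sup_{t,x}|w_j|_y\lesssim K^{-\frac16}e_j,\qquad b_{jk}+\beta_{jk}\lesssim\min\{e_j,e_k\}.
\end{align}
For any symbol $\psi$ at $j$ we also have
\begin{align}\label{R2}
\|\rho_\psi^\sharp-\rho_\psi\|_{L_t^\infty L_x^1}+\|\mL_0[\tau]\|_{L_t^\infty L_x^1}+\|R_\psi^2\|_{L^1_{t,x}}\lesssim
\begin{cases}K^{\frac23}e_j^2,&j\ne0,\\K,&j=0.\end{cases}
\end{align}
For $j\neq0$ this follows by placing two factors whose frequencies avoid zero in $L^2_x$ and the others in $L_x^\infty$. For $j=0$ we place all factors in $L_x^4$. Consequently,
\begin{align}\label{star}
\|\rho_0^\sharp\|_*\le M+1,\qquad\|\rho_j^\sharp\|_*\le c_j^2+O(K^{\frac23}e_j^2)\quad(j\neq0).
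\end{align}

Now apply \eqref{dc} to $\rho_j^\sharp$ and a translate of $\rho_k^\sharp$, where $N=\eta|j-k|\ge\frac14$. The flux of $|w_j|_y^2$ is
\[2\ld^2\eta j|w_j|_y^2+2\ld^2\operatorname{Re}\la(D-\eta j)w_j,w_j\ra_y,\]
and $(D-\eta j)w_j$ is the convolution of $w_j$ with a kernel of $L^1$-norm at most $C\eta$. After taking the supremum over translations, we can absorb the contribution of the second summand. This gives
\begin{align}\label{trans}
b_{jk}^2\le C\|\rho_j^\sharp\|_*\|\rho_k^\sharp\|_*+O(\mathcal E_{jk}).
\end{align}
The error $\mathcal E_{jk}$ comes from the corrections. It is $N$ times a supremum of spacetime integrals of six or eight factors $|v_i|_y$, of which two or four come from each density.

\begin{lemma}[Amplitudes and distant frequencies]\label{lem far}
Assume \eqref{boot}.
\begin{itemize}
\item[(i)] If $j,k\neq0$ and $\eta|j-k|>10L$, then $b_{jk}+\beta_{jk}\lesssim K^{-1/6}e_je_k$.
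\item[(ii)] For remote $j$ we have $n_j\lesssim K^{1/4}e_j+\max\{s_{j'}^3:\eta|j'-j|\le30L\}$.
\item[(iii)] Let $\phi\in C_c^\infty(\R)$, let $j_0$ be fixed and large, and put $w_{\rm lo}=\sum_{|j|\le j_0}w_j$. Then
\[\|\phi(D)(F-\ld|w_{\rm lo}|^2w_{\rm lo})\|_\mN\lesssim K,\qquad\|\phi(D)F\|_\mN\lesssim\mD^{\frac12}.\]
\item[(iv)] Every piece $v$ satisfies $\|[v]\|_{\ell^6}^6\lesssim\mD$ and $\|[v]\|_{\ell^\infty}\lesssim K^{1/3}$. If $v$ is fast, then $\|[v]\|_{\ell^\infty}\lesssim K^{1/2}$. Two pieces with disjoint frequency supports satisfy $\|[v][v']\|_{\ell^2}\lesssim\mD^{1/2}$.
\item[(v)] For a symbol $\psi$ at $j$ we have $\|R^1_\psi\|_{L^1_{t,x}}\lesssim e_j^2$. The terms with $N(\bj)>11L$ and at most one index zero contribute $O(K^{1/3}e_j^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) In $\mathcal E_{jk}$ form two pairs, each with one factor from either density. Their separation is at least $N-8L\ge N/5$. Estimate these pairs in $L^2_{t,x}$ and the other factors in $L^\infty_{t,x}$. By \eqref{weakbil}, $\mathcal E_{jk}\lesssim K^{-1/3}e_j^2e_k^2$. Now use \eqref{star}, \eqref{trans} and Lemma \ref{lem trace}.

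Next, the Gagliardo--Nirenberg inequality and conservation of energy give
\[\|w\|_4^4\lesssim\|w\|_2^2\|\pt_xw\|_2\|w\|_{L^2_xH_y^1}\lesssim K^{\frac12}.\]
Hence $\|F\|_{L^{4/3}(J)}\lesssim K^{3/8}$, and Lemma \ref{lem cell} together with \eqref{fixed} yields
\begin{align}\label{amp}
\|w_0\|_{L^4(J)}\lesssim K^{\frac14},\qquad\|w_j\|_{L^4(J)}+\|[w_j]\|_{\ell^\infty}\lesssim e_j\quad(j\ne0).
\end{align}
Summing over $j$ improves the previous bound to $\|F\|_{L^{4/3}(J)}\lesssim K^{3/4}$. Thus for every piece,
\begin{align}\label{dinf}
\|d\|_{\ell^\infty}\lesssim K^{\frac34}
\end{align}
in Lemma \ref{lem cell}. This proves the $\ell^\infty$-bounds in (iv). By \eqref{cell6}, $s_0^6\lesssim\mD+K^3n_0^2\lesssim\mD$, while $s_j^6\lesssim K\le\mD$ for $j\ne0$. This proves the $\ell^6$-bound in (iv).

Expand $\chi_j(D)F$ into the products $w_{j_1}\bar w_{j_2}w_{j_3}$. Each of them satisfies
\begin{align}\label{triple}
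\|w_{j_1}\bar w_{j_2}w_{j_3}\|_{L^{4/3}(Q\times\T)}\le[w_{j_1}]_Q[w_{j_2}]_Q[w_{j_3}]_Q.
\end{align}
Call the product \emph{far} if two of its indices have separation larger than $10L$. In that case we instead estimate these two factors in $L^2$ and the third by \eqref{amp}. By (i), \eqref{weakbil} and \eqref{env}, the far products with at most one index zero have total $\mN$-norm
\[\lesssim K^{-\frac12}(e*e*e)_j\lesssim K^{\frac12}e_j.\]
Those with two zeros contribute $O(K^{1/4}e_j)$. Together with \eqref{triple} this proves (ii).

In the first expression in (iii), some index exceeds $j_0$ while the output frequency is bounded. Hence only far products with at most one zero occur, and the first bound follows. The second follows from it by \eqref{triple}. In particular $\|d\|_{\ell^2}\lesssim\mD^{1/2}$ for every piece. The last claim in (iv) now follows from \eqref{disj} and Lemma \ref{lem cell}, by averaging over $s$; if $|I|<1$, we use \eqref{fixed} at a single $s$ instead.

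(v) We bound $\|S_\bj\|_{L^1_{t,x}}$ by the product of the numbers $\beta$ of the two pairs. By \eqref{supp} there are $O(1)$ terms with $N(\bj)\le11L$, and $O(1)$ terms with two zeros if $|j|>C$. Each of them is $O(e_j^2)$. If $|j|\le C$, the terms with two zeros sum to $O(\sum_ke_k^2)=O(e_j^2)$. By (i) and \eqref{weakbil}, every other term is $O(K^{-2/3}e_{j_1}e_{j_2}e_{j_3}e_{j_4})$. Their sum is $O(K^{-2/3}e_j(e*e*e)_j)=O(K^{1/3}e_j^2)$.
\end{proof}

\subsection{Improved bounds for the fast waves}

\begin{lemma}[Sextic terms]\label{lem six}
Assume \eqref{boot}. If at least two of the pieces $v_1,\dots,v_6$ are fast, then
\begin{align}\label{six}
\sum_Q[v_1]_Q\cdots[v_6]_Q\lesssim K^{\frac76}.
\end{align}
For every $j\ne0$ and every symbol $\psi$ at $j$,
\begin{align}\label{small}
s_j^6+n_j^2+\|R_\psi^3\|_{L^1_{t,x}}\lesssim K^{\frac16}e_j^2.
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to fast pieces.} Call $\nu\le\frac76$ \emph{admissible} if $\|[v]\|_{\ell^6}^6\lesssim K^\nu$ for every fast piece. By Lemma \ref{lem far}(iv), $\nu=\frac12$ is admissible. Put $\nu'=\min\{\frac76,\frac34+\frac\nu2\}\ge\nu$.

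Let $\nu$ be admissible and let $v_1,v_2$ be fast. Split each other factor into a fast piece and a \emph{slow} piece, the latter having frequency support disjoint from those of $v_1$ and $v_2$. We use Lemma \ref{lem far}(iv). If two or more factors are slow, we pair two of them with $v_1$ and $v_2$, and the sum in \eqref{six} is $O(\mD K^{2/3})$. If exactly one is slow, we pair it with $v_1$, place $v_2$ in $\ell^\infty$ and the rest in $\ell^6$, and obtain $O(\mD^{1/2}K^{1/2}K^{\nu/2})$. Therefore
\begin{align}\label{sixnu}
\text{the sum in \eqref{six} is $O(K^\nu)$, and its terms with a slow factor are $O(K^{\nu'})$.}
\end{align}

Let $\psi$ be a symbol at a non-remote $j\neq0$. In \eqref{R3} we may replace $F$ by $\ld|w_{\rm lo}|^2w_{\rm lo}$ at the cost $O(K\mD^{1/2})=O(K^{5/4})$. If $\phi_1$ vanishes near zero, then one of the three new factors can be taken to be fast. So \eqref{sixnu} applies, and $\|R_\psi^3\|_{L^1}\lesssim K^\nu$. For remote $j$, \eqref{R3} gives
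\begin{align}\label{R3rem}
\|R_\psi^3\|_{L^1}\lesssim e_j\max\{s_{j'}^3:\eta|j'-j|\le4L\}\lesssim e_j^2.
\end{align}
With \eqref{R2} and Lemma \ref{lem far}(v) we conclude that
\begin{align}\label{starpsi}
\|\rho_\psi^\sharp\|_*\lesssim K^{\min\{\nu,1\}}\quad\text{($j\ne0$ non-remote)},\qquad\|\rho_\psi^\sharp\|_*\lesssim e_j^2\quad\text{($j$ remote)}.
\end{align}

\emph{Step 2: a localized Morawetz estimate.} Let $j\neq0$, $\zeta=\eta j$, let $\varphi\in C_c^\infty((\zeta-\eta,\zeta+\eta))$ be real, and put $\phi=\varphi^3$. Consider the symbols
\[\psi^1=\phi\otimes\phi,\qquad\psi^2=\Big(\frac{\xi+\xi'}2-\zeta\Big)\psi^1.\]
By \eqref{dc} and \eqref{starpsi} we control the integral of $\rho^\sharp_{\psi^1}q^\sharp_{\psi^2}-q^\sharp_{\psi^1}\rho^\sharp_{\psi^2}$. This expression is Galilean invariant. Its quartic part has nonnegative integral, by the identity \eqref{square} for $e^{-i\zeta x}\phi(D)w$.

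Its sextic part is a sum over $n$ of multilinear forms with $y$-structure $\Lambda_n(f_1,\dots,f_4)\la f_5,f_6\ra_y$ and with smooth compactly supported symbols of size $\la n\ra^{-1}$. By Lemma \ref{lem corr}(b), these symbols vanish on the diagonal $\xi_1=\dots=\xi_6=\xi$ if $n\neq0$. For $n=0$ the diagonal value is
\[\frac\ld2\phi^2\Big(\big((\xi-\zeta)\phi^2\big)'-(\xi-\zeta)(\phi^2)'\Big)=\frac\ld2\varphi^{12}.\]

Suppose that $j$ is not remote. By \eqref{sixnu} we may discard the terms with a slow factor, at the cost $O(K^{\nu'})$; this does not change the diagonal values. From what is left we subtract
\[\frac\ld2|v|_y^2\Lambda_0(v)\ge\frac14|v|_y^6,\qquad v:=\varphi^2(D)w.\]
The symbols of the difference vanish on the diagonal. They are thus sums of terms containing a factor $\xi_a-\xi_1$, and all six arguments are fast. We apply the null form rule, place one further factor in $L^\infty$ and three in $L^6$. This gives $O(\mD^{1/2}K^{1/2}K^{\nu/2})$. The octic part is $O(K\mD)$. Hence, for $\nu\in\{\frac12,1\}$,
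\[\int_I\!\int|v|_y^6\,dxdt\lesssim K^{2\nu}+K^{\nu'}\lesssim K^{\nu'}.\]
By \eqref{cell6} and \eqref{dinf} the same bound holds for $\|[v]\|_{\ell^6}^6$. Every fast piece is a finite sum of superpositions of such functions $v$, so $\nu'$ is admissible. Starting from $\frac12$, we find that $1$ and then $\frac76$ are admissible. This proves \eqref{six}, and the bounds for $s_j$ and $R_\psi^3$ for non-remote $j$. The bound for $n_j$ follows from Lemma \ref{lem far}(iii), \eqref{triple} and \eqref{six}, since one of the three factors can be taken to be fast.

Suppose that $j$ is remote, and take $\varphi=1$ on the support of $\chi_j$. All factors now involve only nonzero blocks near $j$. The same argument gives $s_j^6\lesssim e_j^4+\mD^{1/2}e_j^2\lesssim K^{1/4}e_j^2$. Inserting this into Lemma \ref{lem far}(ii) and \eqref{R3rem} completes the proof.
\end{proof}

We come to the resonant interactions. This is the only place where the second condition in \eqref{hyp} is used. Put
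\[\gamma_1:=(1+M)L^{-\frac12}+L^4\vare.\]

\begin{lemma}[Passage through the resonances]\label{lem res}
Assume \eqref{boot}. For $k\ne0$ we have
\begin{align}\label{bfinal}
\sup_jb_{jk}^2\le C(1+M)c_k^2+O(K^{\frac16}e_k^2).
\end{align}
If $\psi_j$, $j\in\Z$, are symbols at $j$ with $\|\psi_j\|\le C$, then
\begin{align}\label{R1}
\sum_j\eta^2(1+j^2)\|R^1_{\psi_j}\|_{L^1_{t,x}}\le C\gamma_1Z+O(K^{\frac{13}{12}}).
\end{align}
\end{lemma}

\begin{proof}
Let $k\neq0$. If $\eta|j-k|\le10L$, then $\mathcal E_{jk}\lesssim K^{1/6}e_k^2$. This follows from \eqref{six} if $k$ is not remote, and from \eqref{small} and H\"older's inequality if it is. For larger separations the same bound, including the case $j=0$, is contained in the proof of Lemma \ref{lem far}(i). Thus \eqref{trans} and \eqref{star} give \eqref{bfinal}. Together with Lemma \ref{lem trace}, \eqref{small} and $n_0^2\le K^{1/4}$, they also give
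\begin{align}\label{betafinal}
\beta_{jk}^2\lesssim K^{\frac16}e_k^2\quad(j\ne0),\qquad\beta_{0k}^2\le C(1+M)|\eta k|^{-\frac12}c_k^2+O(K^{\frac16}e_k^2).
\end{align}

Next let $\frac14\le\eta|k|\le2L$, and let $I'\subset I$ have length at most $CL\eta T$. We claim that
\begin{align}\label{window}
\sup_h\|w_0w_k^h\|_{L^2(I'\times\R\times\T)}^2\le CL^2\vare c_k^2+O(K^{\frac76}).
\end{align}
We repeat the derivation of \eqref{trans} on the $2$-neighborhood of $I'$, but use \eqref{dc0} with
\[g(x)=\Big(1-\frac x{\eta T}\Big)1_{(0,\eta T)}(x),\qquad g'=\delta_{x=0}-\frac1{\eta T}1_{(0,\eta T)}.\]
By \eqref{hyp}, Minkowski's inequality and \eqref{R2}, the integral of $|\rho_0^\sharp|+|q_0^\sharp|$ over any interval of length $\eta T$ is at most $C\vare+O(K)$. Hence the boundary terms and the source terms are bounded by $(C\vare+O(K^{1/4}))\|\rho_k^\sharp\|_*$. The second part of $g'$ contributes at most
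\[\frac{|I'|+4}{\eta T}\big(C\vare+O(K)\big)\big(CLc_k^2+O(K^{\frac53})\big).\]
Since $\eta T\ge1$, the localized $b_{0k}^2$ is bounded by the right-hand side of \eqref{window}. The claim follows from Lemma \ref{lem trace}, where we use the second entry of the minimum.

We now estimate $R^1_{\psi_j}$. By Lemma \ref{lem far}(v) and \eqref{betafinal}, the quadruples with at most one zero contribute $O(K^{1/12}e_j^2)$, which is acceptable by \eqref{env}. Every other quadruple with $\vartheta_\bj\not\equiv1$ consists of two zeros and two indices $k,k'$ with $\big||k|-|k'|\big|\le C$ and $|N(\bj)-\eta|k||\le C\eta$. We pair each zero with one of $k,k'$. If $N(\bj)>L$ we use \eqref{betafinal}, and otherwise \eqref{windows} and \eqref{window}. In both cases
\[\|(1-\vartheta_\bj)S_\bj\|_{L^1_{t,x}}\le C\gamma_1(c_k^2+c_{k'}^2)+O(K^{\frac16}e_k^2).\]
For each $k$ there are at most $C$ such quadruples. By \eqref{supp}, each of them occurs only for $|j|\le C$ or $\big||j|-|k|\big|\le C$. Summation gives \eqref{R1}.
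\end{proof}

We can now close the bootstrap. Let $j\ne0$. Integrating the equation for $\rho_j^\sharp$ and using \eqref{R2}, we get
\[a_j^2\le\|w_j(t_*)\|_2^2+f_j+O(K^{\frac23}e_j^2).\]
Therefore \eqref{init}, \eqref{R2}, \eqref{small}, \eqref{bfinal} and \eqref{R1} yield
\[Z\le64\mK(t_*)+C\gamma_1Z+O(K^{\frac{13}{12}}).\]
We choose $L=L(M)$ and then $\vare=\vare(M)$ so that $\gamma_1$ is below a small absolute constant. This gives the first bound in \eqref{improved}. Lemma \ref{lem far}(iii)--(v), \eqref{R3} and \eqref{R2} give $n_0^2+f_0\lesssim\mD\lesssim K^{1/2}$, which is the second. All the estimates above thus hold on $I$.

\subsection{The bulk}
Choose $\tilde\chi\in C_c^\infty((-1,1))$ equal to one on $\operatorname{supp}\chi$, and define $\tilde\chi_j$ accordingly. From now on let
\[\psi_j(\xi,\xi'):=\tfrac12\xi\xi'\big(\chi_j(\xi)\tilde\chi_j(\xi')+\tilde\chi_j(\xi)\chi_j(\xi')\big),\qquad\mathcal V(w):=\int\Lambda_0(w)\,dx.\]
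Then $\sum_j\int\rho_{\psi_j}dx=\|\pt_xw\|_2^2$. The symbols $\eta^{-2}(1+j^2)^{-1}\psi_j$ form a bounded family with norms at most $C$.

\begin{lemma}\label{lem bulk}
For every sufficiently small $\delta>0$,
\[\Big|\int_I\ld\frac d{dt}\Big(\int\rho_{\psi_0}dx\Big)dt+\frac12\mathcal V(w)\Big|_{t_0}^{t_1}\Big|\le\|R^1_{\psi_0}\|_{L^1_{t,x}}+O(\delta^{\frac12}K^{\frac12}\mD)+O_\delta(K^{\frac76}),\]
where only the last constant depends on $\delta$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem corr},
\[\ld\frac d{dt}\int\rho_{\psi_0}+\frac d{dt}\sum_n\int\mL_n[\ld\sigma_n]=\sum_n\int\mL_n[\pt_t(\ld\sigma_n)]+\ld\int(R^1_{\psi_0}+R^3_{\psi_0}).\]
As we have integrated in $x$, only the values of the symbols on $\{\Delta_1=0\}$ matter. By \eqref{division} and \eqref{onshell}, near the origin these are
\begin{align}\label{origin}
\ld\sigma_0=\frac12,\qquad\ld\sigma_n=\frac{\ld^2\Delta_2}{2(\ld^2\Delta_2+n)}\quad(n\ne0).
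\end{align}
A symbol that vanishes to second order at the origin is, on $\{\Delta_1=0\}$, a sum of multiples of $\xi_a\xi_b$ with $a\neq b$. By \eqref{fixed}, the corresponding form is $O(K^{5/3})$. Moreover,
\[|\mathcal V(w)-\mathcal V(w_0)|\lesssim\|w-w_0\|_2\|w\|_{L_x^6L_y^2}^3\lesssim K^{\frac43}.\]
Hence $\sum_n\int\mL_n[\ld\sigma_n]=\frac12\mathcal V(w)+O(K^{4/3})$ and $\sum_n\int\mL_n[\pt_t(\ld\sigma_n)]=O(T^{-1}K^{5/3})$.

It remains to estimate $\int_I\int\ld R^3_{\psi_0}$. By Lemma \ref{lem far}(iii) we may replace $F$ by $\ld|w_{\rm lo}|^2w_{\rm lo}$. Split each of the six factors into $z:=\chi(D/\delta)w$ and a fast piece. The six frequencies have signed sum zero. So if one factor is fast, a second can be taken to be fast, and the term is $O_\delta(K^{7/6})$ by \eqref{six}. We may therefore replace $w$ by $z$ and $F$ by $F_z=\ld|z|^2z$, and then \eqref{origin} holds on the relevant frequencies. Since $z$ is a superposition of translates of $w_0$ with total weight at most $C$, we have uniformly in $\delta$
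\[\|[z]\|_{\ell^6}^6+\sup_h\|\pt_x(z\otimes\bar z^h)\|_{L^2}^2\lesssim\mD,\qquad\sup_{t,x}|\pt_xz|_y\lesssim\delta^{\frac12}K^{\frac12}.\]
In particular $\|z\|_{L_y^4}^2|z^h|_y$ and $\|F_z\|_{L_y^1}$ are $O(\mD^{1/2})$ in $L^2_{t,x}$.

\emph{The terms $n\ne0$.} By symmetry let $F_z$ be the first argument, and write $\xi_1=\xi_5-\xi_6+\xi_7$. The symbol contains the factor
\[\tfrac12\Delta_2=\xi_2(\xi_4-\xi_3)-\xi_3\big[(\xi_5-\xi_2)-(\xi_6-\xi_2)+(\xi_7-\xi_2)\big].\]
We use the first bound in \eqref{Lam}. Each summand has a differentiated factor, which we place in $L^\infty_{t,x}L^2_y$, and a null form on two other factors. The three remaining factors are bounded by translates of $\|F_z\|_{L^1_y}$ or $\|z\|_{L_y^4}^2|z^h|_y$. These terms are thus $O(\delta^{1/2}K^{1/2}\mD)$.

\emph{The term $n=0$.} This is the derivative of $\frac12\mathcal V$ at $z$ in the direction $-iF_z$. Denote Fourier coefficients in $y$ by $\hat z(m)$. The part $2|z|_y^4$ of $\Lambda_0(z)$ does not contribute, since $\la F_z,z\ra_y$ is real. The resonant part $\ld(2|z|_y^2-|\hat z(m)|^2)\hat z(m)$ of $\hat F_z(m)$ does not contribute either. What remains is
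\[-2\ld\im\sum_{n\ne0}\int\Gamma_n(z)\,dx,\qquad\Gamma_n(z):=\Lambda_n(z,z,z,z^\star),\quad\widehat{z^\star}(m):=|\hat z(m)|^2\hat z(m).\]
Let $\Gamma=\sum_{n\ne0}n^{-1}\Gamma_n$. By \eqref{Lam}, this sextic form is bounded if any one argument is in $L_y^1$ and the others are in $L_y^2$. Since $\Gamma_n(e^{it\pt_y^2}f)=e^{-int}\Gamma_n(f)$, we have
\[\sum_{n\ne0}\Gamma_n(z)=i\pt_t\Gamma(z)-i\,d\Gamma(z)\big[i\ld^2\pt_x^2z\big]+i\,d\Gamma(z)\big[i\chi(D/\delta)F\big].\]
We multiply by $\ld$ and integrate over $I\times\R$. After integration by parts in $t$, the first term gives $O(\sup_t\int|z|_y^6dx)=O(K^{5/3})$. By Lemma \ref{lem far}(iii), the third gives $O(K^{2/3}\mD)=O(K^{7/6})$. The symbol of the second is a multiple of $\sum_{a=1}^6\iota_a\xi_a^2$, with signs $\iota_a$ satisfying $\sum\iota_a=\sum\iota_a\xi_a=0$. Under these constraints,
\[\sum_a\iota_a\xi_a^2=\sum_{a\ne1}\iota_a\xi_a(\xi_a-\xi_1)=-\sum_{a\ne1}\ \sum_{b\ne1,a}\iota_b\,\xi_a(\xi_b-\xi_1).\]
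Again each summand has a differentiated factor and a null form on two other factors. This term is therefore $O(\delta^{1/2}K^{1/2}\mD)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop key}]
We have $tG=T(\ld\|\pt_xw\|_2^2+\frac12\mathcal V(w))$ and $T\ld'\|\pt_xw\|_2^2=-\mK$. Hence the left-hand side of \eqref{key} equals
\[T\Big|\sum_j\int_I\ld\frac d{dt}\Big(\int\rho_{\psi_j}dx\Big)dt+\frac12\mathcal V(w)\Big|_{t_0}^{t_1}\Big|.\]
By Lemma \ref{lem corr}, \eqref{R2} and \eqref{small}, the term with index $j\neq0$ is at most $\|R^1_{\psi_j}\|_{L^1}+O(K^{1/6}j^2e_j^2)$. Using Lemma \ref{lem bulk}, \eqref{R1} and \eqref{improved}, we bound the whole expression by
\[T\Big(C\gamma_1\mK(t_*)+O(\delta^{\frac12}K^{\frac12}\mD)+O_\delta(K^{\frac{13}{12}})\Big).\]
We may assume that $L$ and $\vare$ were chosen with $C\gamma_1\le\gamma$. By Lemma \ref{lem mor},
\[K^{\frac12}\mD\lesssim\min\{K,TK^{\frac{13}6}\}+K^{\frac32}.\]
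Fixing $\delta$ sufficiently small gives \eqref{key}.
\end{proof}

\section{Decay and modified scattering: Proof of Theorem \ref{thm main} and \ref{thm open}}\label{sec final}

\subsection{A criterion for decay}

\begin{lemma}\label{lem crit}
Let $M,E,\vare,\eta$ be as in Proposition \ref{prop key}. There exists $\kappa_0>0$ with the following property. If $M(u)<M$, $E(u)<E$ and, for some $T_0\ge\eta^{-1}$,
\begin{align}\label{crit}
G(T_0)<\kappa_0,\qquad\sup_v\mu_{T_0}([v-2\eta,v+2\eta])<\vare,
\end{align}
then \eqref{decay} holds.
\end{lemma}

\begin{proof}
Let $P(t)=tG(t)$. We may assume $C_*K_0^{1/12}\le\gamma$. Suppose that \eqref{hyp} holds on $[T_0,t_2]$. For $[T,t]\subset[T_0,t_2]$ with $t\le2T$, \eqref{key} gives $P(t)\le P(T)+3\gamma\max_{[T,t]}P$. Since $(1-3\gamma)^{-1}\le2^{1/100}$, iteration over dyadic intervals yields
\begin{align}\label{almost}
G(t)\le2\kappa_0(T_0/t)^{\frac{99}{100}}\quad\text{on }[T_0,t_2].
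\end{align}
Choose $g$ with $1_{[v-\eta,v+\eta]}\le g\le1_{[v-2\eta,v+2\eta]}$ and $|g'|\le2/\eta$. By \eqref{local},
\[\Big|\frac d{dt}\int g\,d\mu_t\Big|\le\frac{4}{\eta t}(M\mK)^{\frac12}.\]
Hence $\mu_t([v-\eta,v+\eta])\le\vare+C\eta^{-1}(M\kappa_0)^{1/2}$ on $[T_0,t_2]$. For small $\kappa_0$, a continuity argument shows that \eqref{hyp} and \eqref{almost} hold for all $t\ge T_0$.

Now insert \eqref{almost} into \eqref{key} for $I=[T,2T]$, this time using the entry $TK^{13/6}$ of the minimum. As $T\min_I\mK\le\int_I\mK\,dt$, we obtain
\[P(2T)+(1-\gamma)\int_T^{2T}\mK\,dt\le P(T)+O_{T_0}(T^{-\frac1{20}}).\]
Summing over $T=2^lT_0$ shows that $P$ is bounded and that $\mK$ is integrable. This is \eqref{decay}.
\end{proof}

\subsection{From decay to modified scattering}\label{sec ms}
In this subsection we assume \eqref{decay}. Put $r=|W|_y$, $r_1=|\pt_vW|_y$ and $\rho=r^2$. Norms of these functions refer to $v\in\R$. Then
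\begin{align}\label{known}
\|r\|_{L^2\cap L^4}+\|\pt_yW\|_2\lesssim1,\quad\|r_1\|_{L^2}\lesssim t^{\frac12},\quad\|r\|_{L^\infty}\lesssim t^{\frac16},\quad\int_1^\infty\|r_1\|_{L^2}^2\frac{dt}{t^2}<\infty,
\end{align}
where the $L^\infty$-bound follows as in \eqref{fixed}. Fix $m\in\Z$, let $W_m$ be the $m$-th Fourier coefficient of $W$ in $y$, and define
\[B:=e^{im^2t}\Big(W_m-t^{-1}\sum_{n\ne0}n^{-1}\Lambda_n(W,W,W,e^{imy})\Big).\]

\begin{lemma}\label{lem nf}
We have $|B|\lesssim r$, $|\pt_vB|\lesssim r_1$ and $\|B-e^{im^2t}W_m\|_{L^2}\lesssim t^{-2/3}$. Moreover,
\begin{align}\label{B}
(i\pt_t+t^{-2}\pt_v^2)B=t^{-1}(2\rho-|B|^2)B+H_1+\pt_vH_2,
\end{align}
where $\|(1+r)H_1\|_{L^1}\lesssim t^{-4/3}$ and $|H_2|\lesssim t^{-8/3}r_1$.
\end{lemma}

\begin{proof}
The first claims follow from \eqref{Lam} and $t^{-1}r^2\lesssim t^{-2/3}$. The $m$-th coefficient of $|W|^2W$ is
\[(2\rho-|W_m|^2)W_m+\sum_{n\ne0}\Lambda_n(W,W,W,e^{imy}).\]
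Along the flow $e^{it\pt_y^2}$, the operator $i\pt_t-m^2$ multiplies the $n$-th summand by $n$. So the sum cancels in the equation for $B$.

By \eqref{Lam}, the errors are as follows. Differentiating $t^{-1}$ gives $O(t^{-2}r^3)$. Inserting the nonlinearity into the correction, and replacing $W_m$ by $B$ in the resonant term, gives $O(t^{-2}r^2\|W\|_{L_y^3}^3)$. The terms with two $v$-derivatives have the form $\pt_vO(t^{-3}r^2r_1)+O(t^{-3}rr_1^2)$. Now use $\|W\|_{L_y^3}^3\lesssim r^2\|W\|_{H_y^1}$ and \eqref{known}.
\end{proof}

Let $\varrho$ be either $\rho$ or $|B|^2$. By \eqref{local} and \eqref{B},
\begin{align}\label{cont}
\pt_t\varrho+\pt_vq=S,\qquad|q|\lesssim t^{-2}\sqrt\varrho\,r_1,\qquad\|S\|_{L^1}\lesssim t^{-\frac43}.
\end{align}
Hence $\varrho(t)$ converges in the sense of distributions. Being bounded in $L^2$, it converges weakly in $L^2$ to some $\varrho_\infty$. Define
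\[\omega(t):=\int_t^\infty s^{-2}\|r_1(s)\|_{L^2}\,ds.\]
By Hardy's inequality and \eqref{known}, $\omega\in L^2(1,\infty)$. The next proof uses maximal functions along trajectories, in the spirit of \cite{CDL}.

\begin{lemma}[Transport estimate]\label{lem transport}
Let $R>0$, and let $\varphi\in H^1(\R)$ vanish on $\{r(t)>R\}$. Then
\[\Big|\int(\varrho(t)-\varrho_\infty)\varphi\,dv\Big|\lesssim_R\omega(t)\big(\|\varphi'\|_{L^2}+\|\varphi\|_{L^\infty}\|r_1(t)\|_{L^2}\big)+t^{-\frac13}\|\varphi\|_{L^\infty}.\]
\end{lemma}

\begin{proof}
For $s\ge t$ put
\[\tilde\varrho(s):=\varrho(s)+\int_s^\infty S\,ds'+\int_t^\infty|S|\,ds'.\]
Then $\tilde\varrho\ge\varrho$, $\|\tilde\varrho(s)-\varrho(s)\|_{L^1}\lesssim t^{-1/3}$ and $\pt_s\tilde\varrho+\pt_vq=0$. By the superposition principle \cite[Thm.~8.2.1]{AGS}, a nonnegative solution of the continuity equation with finite kinetic energy is the family of time marginals of a measure on the integral curves of its velocity field, here $q/\tilde\varrho$. For $t'>t$, Minkowski's inequality and \eqref{cont} therefore give a coupling $\pi$ of $\tilde\varrho(t)dv$ and $\tilde\varrho(t')dv$ with $\|v-v'\|_{L^2(\pi)}\lesssim\omega(t)$.

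Let $\pi'=\frac{\varrho(t,v)}{\tilde\varrho(t,v)}\pi$. This measure has first marginal $\varrho(t)dv$, and $\pi-\pi'$ has mass $O(t^{-1/3})$. Thus
\[\Big|\int(\varrho(t)-\varrho(t'))\varphi\,dv\Big|\le\int|\varphi(v)-\varphi(v')|\,d\pi'+O(t^{-\frac13}\|\varphi\|_{L^\infty}).\]
Let $\mathcal M$ be the uncentered maximal operator. We claim that, at time $t$,
\[\sqrt{\varrho(v)}\,|\varphi(v)-\varphi(v')|\lesssim_R|v-v'|\big(\mathcal M\varphi'(v)+\|\varphi\|_{L^\infty}\mathcal Mr_1(v)\big).\]
This is clear if $r(v)\le2R$. If $r(v)>2R$, the left-hand side vanishes unless $r(v')\le R$. In that case
\[\sqrt{\varrho(v)}\lesssim r(v)\le2(r(v)-r(v'))\le2|v-v'|\mathcal Mr_1(v),\]
which proves the claim. We conclude by the Cauchy--Schwarz inequality in $L^2(\pi')$ and the $L^2$-boundedness of $\mathcal M$, and let $t'\to\infty$.
\end{proof}

Let $V$ be the weak limit of $2\rho-|B|^2$ in $L^2$, and let $\Theta(t)=\int_1^te^{s^{-1}\pt_v^2}V\,ds/s$.

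\begin{lemma}\label{lem conv}
The functions $e^{i\Theta(t)}B(t)$ converge in $L^2(\R)$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Define $Y(t)\in L^2$ by $\pt_vY=V-e^{t^{-1}\pt_v^2}V$. Plancherel's theorem and the substitution $t=\xi^2\tau$ give
\[\sup_{t\ge1}t^{-1}\|\pt_v\Theta\|_{L^2}^2+\int_1^\infty\big(t^{-2}\|\pt_v\Theta\|_{L^2}^2+\|Y\|_{L^2}^2\big)dt\le C\|V\|_{L^2}^2.\]
Hence $X:=\|r_1\|_{L^2}+\|\pt_v\Theta\|_{L^2}+t\|Y\|_{L^2}+t\omega$ satisfies $\int_1^\infty t^{-2}X^2dt<\infty$.

Fix $R\ge1$ and a smooth $\Phi$ with values in $[0,1]$, equal to one on $[0,R^2/2]$ and to zero on $[R^2,\infty)$. Constants may now depend on $R$. The function $g=e^{i\Theta}\Phi(\rho)B$ satisfies $|g|\lesssim1$ and $|\pt_vg|\lesssim r_1+|\pt_v\Theta|$. By \eqref{B} and \eqref{local},
\begin{align*}
\pt_tg={}&-it^{-1}(2\rho-|B|^2-V)g-it^{-1}(\pt_vY)g\\
&+ie^{i\Theta}\Phi(\rho)\big(t^{-2}\pt_v^2B-H_1-\pt_vH_2\big)-2t^{-2}e^{i\Theta}\Phi'(\rho)B\,\pt_vp,
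\end{align*}
where $|p|\le rr_1$. We test this identity with $\varphi\in H^1(\R)$. In the first term we apply Lemma \ref{lem transport} to $g\bar\varphi$. In the terms with $\pt_vY$, $\pt_v^2B$, $\pt_vH_2$ and $\pt_vp$ we integrate by parts once. The result is
\[\Big|\frac d{dt}\int g\bar\varphi\,dv\Big|\lesssim\big(t^{-2}X^2+t^{-\frac43}\big)\|\varphi\|_{L^\infty}+t^{-2}X\|\varphi'\|_{L^2}.\]
Thus $g(t)$ has a weak limit $g_\infty$ in $L^2$. By the Cauchy--Schwarz inequality in time,
\[\Big|\int(g(t)-g_\infty)\bar\varphi\,dv\Big|\le o(1)\big(\|\varphi\|_{L^\infty}+t^{-\frac12}\|\varphi'\|_{L^2}\big)\]
as $t\to\infty$, uniformly in $\varphi$. For $\varphi=g(t)$ the bracket is bounded. Hence $\|g(t)\|_{L^2}\to\|g_\infty\|_{L^2}$, and $g(t)$ converges strongly.

Finally, $\|(1-\Phi(\rho))B\|_{L^2}^2\lesssim R^{-2}\|r\|_{L^4}^4\lesssim R^{-2}$, with constants independent of $R$ and $t$. Letting $R\to\infty$ shows that $e^{i\Theta}B$ is Cauchy in $L^2$.
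\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm main}]
Let $\vare(M)$ be given by Proposition \ref{prop key}.

Assume (i). Since $\mu$ is finite, there is $\eta\le\eta_0$ with $\sup_v\mu([v-4\eta,v+4\eta])<\vare$. By Proposition \ref{prop mu}, the second condition in \eqref{crit} holds for all large $T_0$. By \eqref{weak}, the first holds for arbitrarily large $T_0$. So Lemma \ref{lem crit} gives (ii).

Assume (ii). For each $m$ let $A_m$ be the limit in Lemma \ref{lem conv}. By Lemma \ref{lem nf}, $|W_m(t)|\to|A_m|$ in $L^2$. The modes $|m|>m_0$ carry mass $O(m_0^{-2})$ uniformly in $t$. Hence $\rho(t)\to\sum_m|A_m|^2$ in $L^1$. This identifies $\mu$, and shows that $V=V_m$ and $\Theta=\Theta_m$. Thus $e^{im^2t+i\Theta_m}W_m\to A_m$ in $L^2$ for every $m$, and the same tail bound gives \eqref{modscat}. By Fatou's lemma and \eqref{known}, $A\in L_v^2H_y^1\cap L_v^4L_y^2$. This is (iii).

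Finally, (iii) implies $\mu=\sum_m|A_m|^2dv$, and hence (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm open}]
Let $u_0\in\mathcal G$, and fix $M>M(u_0)$ and $E>E(u_0)$. As $\mu$ has no atoms, the previous proof provides $\eta$ and $T_0$ satisfying \eqref{crit}. These conditions persist under small perturbations of $u_0$ in $\Sigma$. By Lemma \ref{lem crit}, $\mathcal G$ is open.

For (a), take $M_0=\min\{1,\vare(1)\}$; then (i) holds trivially. For (b), the last term in \eqref{pc} vanishes, which gives (ii).

For (c), let $u$ be the solution with $u(T)=e^{iT\Delta_{x,y}}\phi$. Its mass and energy are bounded independently of $T$, and $2\|\pt_vW(T)\|_2=\|x\phi\|_2$. Hence $\mu_T$ has a density that is bounded independently of $T$, and $G(T)=O(T^{-1})$. So \eqref{crit} holds with $T_0=T$, for a fixed small $\eta$ and all large $T$. The measure $\mu$ is unchanged by time translations of the solution. Therefore $u(T)\in\mathcal G$.
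\end{proof}

\end{document}
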